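\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Bi-Lipschitz characterizations of tree properties]{On bi-Lipschitz characterizations of tree properties of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basset, Lancien and Proch\'azka characterized the dyadic and sprawling tree indices of a Banach space by sub-Lipschitz embeddings of diamond graphs of ordinal height. We determine when these can be replaced by bi-Lipschitz embeddings. For countably branching diamonds, this is always possible. For the dyadic diamond of countable height $\alpha$, it is possible in every Banach space if and only if $\alpha<\omega^2$. We also prove that a Banach space has the Infinite Tree Property if and only if it contains a bi-Lipschitz copy of the infinite dyadic diamond. This answers a question of Ostrovskii.
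\end{abstract}

\maketitle

\section{Introduction}

A particularly satisfactory way to describe a linear property of Banach spaces in metric terms is by the bi-Lipschitz embeddability of explicit metric spaces. Our model is the theorem of Johnson and Schechtman \cite{JS}: a Banach space is not super-reflexive exactly when the dyadic diamond graphs $(D_n^2)_{n\in\omega}$ equi-bi-Lipschitz embed into it. In results of this kind it is easy to extract a bounded tree of vectors from an embedding. The converse is harder, because a tree only controls the distances between vertices created at the same step of the construction.

This difficulty already appears for the limit diamond $D_\infty^2$. Ostrovskii proved that a space containing a bi-Lipschitz copy of $D_\infty^2$ has the Infinite Tree Property \cite{O11}. He obtained the converse for dual spaces and left it open in general (see Theorem 1.10 in \cite{O14} and the discussion following it). For arbitrary spaces, he proved a converse in which the two-sided estimate is required only on certain \emph{active} pairs of vertices. Such maps are called \emph{sub-Lipschitz embeddings} in \cite{BLP}. There, Basset, Lancien and Proch\'azka introduced the dyadic tree index $DT(X)$ and the sprawling tree index $ST(X)$. Their main theorems state that, for $\alpha\in(0,\omega_1)$,
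\begin{equation}\label{e:BLP}
\begin{aligned}
DT(X)>\alpha&\iff D_\alpha^2\text{ sub-Lipschitz embeds into }X,\\
ST(X)>\alpha&\iff D_\alpha^\omega\text{ sub-Lipschitz embeds into }X.
\end{aligned}
\end{equation}

We decide, for every height, whether ``sub-Lipschitz'' can be replaced by ``bi-Lipschitz''. The definitions are recalled in Section \ref{s:prelim}. The following results are proved in Sections \ref{s:countable}, \ref{s:finite} and \ref{s:ordinal} respectively.

\begin{theorem}\label{t:A}
Let $X$ be a Banach space and $\alpha\in(0,\omega_1)$.
\begin{enumerate}
\item $ST(X)>\alpha$ if and only if $D_\alpha^\omega$ bi-Lipschitz embeds into $X$.
\item $X$ has the Infinite Sprawling Tree Property if and only if $D_\infty^\omega$ bi-Lipschitz embeds into $X$.
\item $X$ has the Finite Sprawling Tree Property if and only if $(D_n^\omega)_{n\in\omega}$ equi-bi-Lipschitz embeds into $X$.
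\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:B}
Let $X$ be a Banach space and $2\le\kappa<\omega$. Then $X$ has the Infinite Tree Property if and only if $D_\infty^\kappa$ bi-Lipschitz embeds into $X$.
\end{theorem}

\begin{theorem}\label{t:C}\
\begin{enumerate}
\item Let $X$ be a Banach space and $0<\alpha<\omega^2$. Then $DT(X)>\alpha$ if and only if $D_\alpha^2$ bi-Lipschitz embeds into $X$.
\item There is a separable Banach space $X$ such that, for every $\alpha\in[\omega^2,\omega_1)$, we have $DT(X)>\alpha$ but $D_\alpha^2$ does not bi-Lipschitz embed into $X$.
\item A separable Banach space contains bi-Lipschitz copies of all the $D_\alpha^2$, $\alpha<\omega_1$, if and only if it has the Infinite Sprawling Tree Property.
\end{enumerate}
\end{theorem}

Theorem \ref{t:B} with $\kappa=2$ solves Ostrovskii's problem, and Theorem \ref{t:C}(1) with $\alpha=\omega$ answers Question 5.8 in \cite{BLP}. To our knowledge, Theorem \ref{t:A}(3) is the first linear description, valid for all Banach spaces, of the equi-bi-Lipschitz embeddability of $(D_n^\omega)_n$. For reflexive spaces with an unconditional asymptotic structure, this embeddability is equivalent to the absence of an equivalent asymptotically uniformly convex (AUC) norm \cite{7}. See \cite{Swift,Perreau} for extensions to other graphs and to dual spaces. Recent examples show that this description fails in general \cite{Baudier}, even among reflexive spaces \cite{OpenAI}.

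Several of our tools are borrowed. Treating the scales by residue classes is Assouad's device \cite{Assouad}, and the random choice of perturbations is in the spirit of Naor and Neiman \cite{NN}. Section \ref{s:countable} uses the mixed midpoints of \cite[Lemma 3.9]{BLP}, an idea attributed there to Lin, Lin and Troyanski, and almost biorthogonal systems as in \cite{BKL,7}. The main difficulty, met in Section \ref{s:finite}, is to separate the exponentially many edges around a vertex while keeping all difference quotients in a bounded set where the construction can be repeated.

\section{Tree properties and diamond graphs}\label{s:prelim}

Banach spaces are real and nonzero. In a Banach space $X$ with closed unit ball $B_X$, we fix $x_0\in X$ and $x_0^*\in X^*$ with $\|x_0\|=\|x_0^*\|=x_0^*(x_0)=1$. We put $H=\ker x_0^*$ and $Px=x-x_0^*(x)x_0$. Thus $P$ is a projection onto $H$ and $\|P\|\le2$. A family is \emph{$\delta$-separated} if its mutual distances are at least $\delta$.

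\subsection{Trees}
Let $\delta\in(0,1]$. For $C\subset X$, define
\begin{align*}
\mathsf t(C)&=\{z:\ z\pm u\in C\text{ for some $u$ with }\|u\|\ge\delta\},\\
\mathsf s(C)&=\{z:\ z\pm u_n\in C\text{ for all terms of some $\delta$-separated sequence }(u_n)\}.
\end{align*}
Put $\cT_0=\cS_0=B_X$, $\cT_{\gamma+1}=\mathsf t(\cT_\gamma)$, $\cS_{\gamma+1}=\mathsf s(\cS_\gamma)$, and take intersections at limit ordinals. Both families are decreasing, since $\mathsf t$ and $\mathsf s$ are monotone and send $B_X$ to a subset of itself. The points of $\cT_\alpha$ and $\cS_\alpha$ are the roots of the $\delta$-$\alpha$-trees and of the $\delta$-$\alpha$-sprawling trees in $B_X$, as defined in \cite[Section 3]{BLP}. So $DT(X)>\alpha$ means that $\cT_\alpha\ne\emptyset$ for some $\delta$, and $ST(X)>\alpha$ means that $\cS_\alpha\ne\emptyset$ for some $\delta$.

The space $X$ has the \emph{Infinite Tree Property} if, for some $\delta$, there is a nonempty set $\cT_\infty\subset B_X$ with $\cT_\infty\subset\mathsf t(\cT_\infty)$. The \emph{Infinite Sprawling Tree Property} is defined in the same way, with a set $\cS_\infty\subset\mathsf s(\cS_\infty)$. These sets are contained in every $\cT_\alpha$ and every $\cS_\alpha$ respectively. We agree that $\infty+1=\infty$. The \emph{Finite Sprawling Tree Property} means that, for some $\delta$, all the $\cS_n$, $n\in\omega$, are nonempty.

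\subsection{Diamonds}
Let $2\le\kappa\le\omega$. The space $D_0^\kappa$ consists of two \emph{poles} $b,t$ at distance $1$. To obtain $D_{\gamma+1}^\kappa$, join $b$ to $t$ by $\kappa$ disjoint paths of two edges, and replace each edge by a copy of $D_\gamma^\kappa$ scaled by $\frac12$. If $\mu<\omega_1$ is a limit ordinal, $D_\mu^\kappa$ is obtained by gluing the $D_\gamma^\kappa$, $\gamma<\mu$, along their poles. Finally $D_\infty^\kappa=\bigcup_{n\in\omega}D_n^\kappa$. These countable spaces carry the shortest path metric $d$. The active pairs are $\{b,t\}$ and the pairs lying in one of the copies of $D_1^\kappa$ used in the construction.

We identify an edge with the whole sub-diamond that replaces it. Thus $D=D_\alpha^\kappa$ is itself the edge of level $0$. An edge $e$ of \emph{level} $k$ has \emph{length} $|e|=2^{-k}$, a lower pole $b_e$ and an upper pole $t_e$. It is a scaled copy of $D^\kappa_{\rk(e)}$, where $\rk(e)$ is its \emph{rank}. If $\rk(e)>0$, then $e$ is the union of its \emph{branches}, which meet only at the poles. A branch $\beta$ of $e$ is also said to have level $k$. It consists of a lower and an upper \emph{half} $\beta^-,\beta^+$, glued at the \emph{midpoint} of $\beta$. These are edges of level $k+1$ with a common rank $\gamma$, and $\gamma+1\le\rk(e)$. If $\rk(e)$ is a limit ordinal, we collect the branches of all the glued copies, so that every $\gamma<\rk(e)$ occurs. The \emph{interior} of an edge or a branch is obtained by removing its poles.

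Put $h(x)=d(b,x)$. The \emph{generation} of a vertex $x$ is the least $n\ge0$ with $h(x)\in2^{-n}\Z$. A vertex of generation $n$ is interior to exactly one branch of each level $k<n$, and to no other branch. For a branch $\beta$ of level $k$, let $\tau_\beta=\dist(h,2^{-k}\Z)$ on $\beta$ and $\tau_\beta=0$ elsewhere. The \emph{slope} of $f:D\to X$ on an edge $e$ is
\[
f_e=\frac{f(t_e)-f(b_e)}{|e|}.
\]
The following facts are immediate from the construction.
\begin{enumerate}
\item[(D1)] Any vertices $x,y$ are joined by a finite chain of edges of total length $d(x,y)$. Hence $f$ is $L$-Lipschitz if and only if all its slopes have norm at most $L$.
\item[(D2)] Either $d(x,y)=|h(x)-h(y)|$, or $x$ and $y$ are interior to distinct branches $\beta,\beta'$ of a unique edge $e(x,y)$. In the latter case, $d(x,y)$ is the minimum of $|h(x)-h(v)|+|h(y)-h(v)|$ over the two poles $v$ of $e(x,y)$.
\end{enumerate}
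In the second case of (D2), we have $\tau_\beta(x)\le d(x,y)\le2\tau_\beta(x)+|h(x)-h(y)|$. Therefore, if $|h(x)-h(y)|<\frac13d(x,y)$, the second case occurs and
\begin{equation}\label{e:transversal}
\tfrac13d(x,y)<\tau_\beta(x),\ \tau_{\beta'}(y)\le d(x,y).
\end{equation}

We now recall the easy implications, which come from \cite{O11,BLP}. Suppose that
\begin{equation}\label{e:bilip}
\tfrac\delta2\,d(x,y)\le\|f(x)-f(y)\|\le d(x,y),\qquad x,y\in D.
\end{equation}
The midpoints of distinct branches $\beta,\beta'$ of an edge $e$ are at distance $|e|$. Hence we can write
\begin{equation}\label{e:spider}
f_{\beta^\pm}=f_e\pm u_\beta,\quad\text{with }\|u_\beta-u_{\beta'}\|\ge\delta\text{ for }\beta\ne\beta'.
\end{equation}
If $D=D_\alpha^\omega$ with $\alpha<\omega_1$, induction gives $f_D\in\cS_\alpha$. If $D=D_\infty^\omega$, the set of slopes of $f$ witnesses the Infinite Sprawling Tree Property. If $D=D_\infty^\kappa$, it witnesses the Infinite Tree Property, with constant $\delta/2$. So only the embeddings remain to be constructed in Theorems \ref{t:A} and \ref{t:B}.

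\section{Embedding countably branching diamond graphs}\label{s:countable}

We begin with a standard selection lemma.

\begin{lemma}\label{l:select}
Let $(u_n)$ be a bounded $\delta$-separated sequence in $X$, $E$ a finite-dimensional subspace of $X$, $F$ a finite subset of $X^*$, and $\eps>0$. There are $n\neq n'$ such that $w=\frac12(u_n-u_{n'})$ satisfies $\dist(w,E)\ge\delta/8$ and $|x^*(w)|\le\eps$ for all $x^*\in F$.
\end{lemma}

\begin{proof}
We may assume that $\eps\le\delta/16$ and that $F$ contains norm one functionals which norm $E$ up to a factor $2$. By compactness, we can choose $n\neq n'$ so that the second condition holds. For $y\in E$ we then have $\|w-y\|\ge\frac\delta2-\|y\|$ and $\|w-y\|\ge\frac12\|y\|-\eps$. Hence $3\|w-y\|\ge\frac\delta2-2\eps\ge\frac{3\delta}8$.
\end{proof}

\begin{proposition}\label{p:countable}
Let $\alpha\in[0,\omega_1)\cup\{\infty\}$, $2\le\kappa\le\omega$ and $\delta\in(0,1]$, and assume that $\cS_\alpha\ne\emptyset$. Then $D_\alpha^\kappa$ embeds into $X$ with distortion at most $48(1+4N)/\delta$, where $N=\lceil\log_2(960/\delta)\rceil$.
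\end{proposition}

\begin{proof}
Fix $z_0\in\cS_\alpha$. To each branch $\beta$ we shall attach two vectors $u_\beta,u'_\beta\in B_X$. They determine $w_\beta=\frac12(u_\beta-u'_\beta)$ and a map $\varphi_\beta:D_\alpha^\kappa\to X$, which vanishes outside the interior of $\beta$ and is a continuous piecewise affine function of $h$ on $\beta$. To define it, cut the interval $[\min_\beta h,\max_\beta h]$ into $2^N$ equal pieces. Let the derivative on these pieces be alternately $u_\beta$ and $-u'_\beta$ in the lower half, and alternately $-u_\beta$ and $u'_\beta$ in the upper half. Within each half, the derivative of $\varphi_\beta-\tau_\beta w_\beta$ alternates between $\pm\frac12(u_\beta+u'_\beta)$. Thus, if $\beta$ has level $k$,
\begin{equation}\label{e:zigzag}
\|\varphi_\beta(x)-\tau_\beta(x)w_\beta\|\le2^{-k-N}\quad\text{for all }x.
\end{equation}
For an edge $e$ of level $k$, let $z_e=z_0+\sum_\beta(\varphi_\beta)_e$, where the sum runs over the branches containing $e$ of levels $k-N,k-2N,\dots$ So $z_e=z_0$ if $k<N$. If $k\ge N$, and the branch $\beta$ of level $k-N$ containing $e$ is a branch of $e'$, then
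\begin{equation}\label{e:state}
z_e\in\{z_{e'}\pm u_\beta,\ z_{e'}\pm u'_\beta\}.
\end{equation}

\emph{Choice of the vectors.} Enumerate the branches as $\beta_1,\beta_2,\dots$, each one coming after the finitely many branches that properly contain it. We choose inductively $u_{\beta_i},u'_{\beta_i}$ and a norm one functional $x_i^*$ such that
\begin{enumerate}
\item[(a)] $z_e\pm u_{\beta_i}$ and $z_e\pm u'_{\beta_i}$ belong to $\cS_{\rk(\beta_i^+)}$, where $\beta_i$ is a branch of $e$;
\item[(b)] $x_i^*$ vanishes on $x_0$ and on $u_{\beta_j},u'_{\beta_j}$ for $j<i$, and $x_i^*(w_{\beta_i})\ge\delta/8$;
\item[(c)] $|x_j^*(w_{\beta_i})|\le2^{-N}$ for $1\le j<i$.
\end{enumerate}
At step $i$, the vector $z_e$ is already defined. By \eqref{e:state} and the earlier instances of (a), it belongs to $\cS_{\rk(e)}\subset\cS_{\rk(\beta_i^+)+1}$. So there is a $\delta$-separated sequence $(u_n)$, necessarily in $B_X$, with $z_e\pm u_n\in\cS_{\rk(\beta_i^+)}$. Lemma \ref{l:select} and the Hahn--Banach theorem provide two of its terms and a functional as required.

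Put $g=\sum_\beta\varphi_\beta$, which is a finite sum at each vertex, and $f=hx_0+Pg$.

\emph{Upper estimate.} Fix a residue class modulo $N$, and let $\tilde g$ be the sum of the $\varphi_\beta$ with level in this class. Only the branches containing an edge $e$ contribute to $\tilde g_e$. If there are any, let $\beta$, a branch of $e'$, be the smallest one. Then $z_0+\tilde g_e=z_{e'}+(\varphi_\beta)_e$ is a convex combination of the four points in \eqref{e:state}, so it lies in $B_X$. By (D1), $\tilde g$ is $2$-Lipschitz. Hence $f$ is $(1+4N)$-Lipschitz.

\emph{Lower estimate.} Let $x\ne y$ and $r=d(x,y)$. Since $x_0^*\circ f=h$, we may assume that $|h(x)-h(y)|<r/3$. Let $\beta,\beta'$ be as in (D2), and define the integer $k_x$ by
\[
2^{-k_x-2}<\tau_\beta(x)\le2^{-k_x-1}.
\]
It is at least the level of $\beta$, and $\dist(h(x),2^{-k_x}\Z)=\tau_\beta(x)>0$. So $x$ is interior to a branch $\beta_x\subset\beta$ of level $k_x$, and $\tau_{\beta_x}(x)=\tau_\beta(x)$. Define $k_y$ and $\beta_y\subset\beta'$ in the same way. By \eqref{e:transversal}, both $2^{-k_x}$ and $2^{-k_y}$ are at most $4r$.

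By symmetry, assume that $\beta_x=\beta_i$ comes after $\beta_y$. By (b), $x_i^*\circ f=x_i^*\circ g$. Also by (b), $x_i^*$ annihilates the terms of $g(x)$ of level less than $k_x$ and the terms of $g(y)$ of level at most $k_y$. Note that $\varphi_{\beta_i}(y)=0$. By (b), (c) and \eqref{e:zigzag}, every branch $\beta''\neq\beta_i$ of level $j$ satisfies $|x_i^*\circ\varphi_{\beta''}|\le2^{1-j-N}$. Therefore
\begin{align*}
x_i^*\big(f(x)-f(y)\big)&\ge\frac\delta8\tau_\beta(x)-2^{-k_x-N}-2^{1-k_x-N}-2^{1-k_y-N}\\
&\ge\Big(\frac\delta{24}-20\cdot2^{-N}\Big)r\ge\frac\delta{48}\,r.\qedhere
\end{align*}
\end{proof}

The distortion in Proposition \ref{p:countable} does not depend on $\alpha$. Together with the end of Section \ref{s:prelim}, this proves all three parts of Theorem \ref{t:A}.

\section{Embedding the finitely branching limit diamonds}\label{s:finite}

In this section $2\le\kappa<\omega$, $D=D_\infty^\kappa$, and $X$ has the Infinite Tree Property, witnessed by $\delta\in(0,1]$ and $\cT_\infty$. We put $K=\frac12P(\cT_\infty)\subset B_H$. All constants depend only on $\delta$ and $\kappa$.

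Lemma \ref{l:select} is no longer available. We replace it by random choices in large finite separated sets. We then construct a Lipschitz map into $H$ which separates the \emph{horizontal} pairs, that is, the pairs $x\ne y$ with $h(x)=h(y)$. The function $h$ will take care of the other pairs.

\subsection{Separated sets in a tree}
The first lemma is an entropy increment argument.

\begin{lemma}\label{l:entropy}
There are $c>0$ and $n_0\in\N$ with the following property. For $n\ge n_0$, every point of $K$ is the average of $2^n$ points of $K$, not necessarily distinct, among which at least $2^{cn}$ form a $\delta/8$-separated set.
\end{lemma}

\begin{proof}
Let $x_\varnothing\in\cT_\infty$. Choose points $x_s\in\cT_\infty$, indexed by the binary words of length at most $n$, with $x_s=\frac12(x_{s0}+x_{s1})$ and $\|x_{s0}-x_{s1}\|\ge2\delta$ for $|s|<n$. Let $Y$ be a maximal $\delta/2$-separated subset of $\{x_s:|s|=n\}$. For $|s|=n$, let $\nu_s$ be the Dirac mass at a point of $Y$ within $\delta/2$ of $x_s$. For shorter words, put $\nu_s=\frac12(\nu_{s0}+\nu_{s1})$. The barycenter of $\nu_s$ is within $\delta/2$ of $x_s$. Since $Y\subset B_X$, it follows that $\|\nu_{s0}-\nu_{s1}\|_{\ell_1(Y)}\ge\delta$.

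Let $\Ent$ denote Shannon entropy, with natural logarithms. Pinsker's inequality \cite[Lemma 11.6.1]{CT} states that the relative entropy of $\nu$ with respect to $\nu'$ is at least $\frac12\|\nu-\nu'\|_1^2$. The left-hand side below is the mean of the relative entropies of $\nu_{s0}$ and $\nu_{s1}$ with respect to $\nu_s$, so
\[
\Ent(\nu_s)-\tfrac12\big(\Ent(\nu_{s0})+\Ent(\nu_{s1})\big)\ge\delta^2/8.
\]
Hence $\log|Y|\ge\Ent(\nu_\varnothing)\ge n\delta^2/8$. Finally, $x_0^*$ varies by at most $\delta/4$ on some $Y'\subset Y$ with $|Y'|\ge\delta|Y|/9$. The map $\frac12P$ sends distinct points of $Y'$ to points at distance at least $\delta/8$.
\end{proof}

\subsection{Admissible slopes}
For $z\in H$, let
\[
\cost(z)=\inf\Big\{\sum_i\sqrt{w_i}:\ z=\sum_iw_iy_i,\ y_i\in K,\ w_i>0,\ \sum_iw_i=1\Big\},
\]
where the sums are finite or countable and $\inf\emptyset=\infty$. Put $Z=\{\cost<10\}$ and $Z'=\{\cost<11\}$, so that $K\subset Z\subset Z'\subset B_H$. Our perturbations will move slopes from $Z$ into $Z'$. The next lemma, a necklace splitting argument, brings them back.

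\begin{lemma}\label{l:halving}
Every point of $Z'$ is the midpoint of two points of $Z$.
\end{lemma}

\begin{proof}
Write $z=\sum w_iy_i$ as above, with $M=\sum\sqrt{w_i}<11$. Divide a circle of length $1$ into arcs $I_i$ of lengths $w_i$. Let $\nu$ be the measure with density $w_i^{-1/2}$ on $I_i$; its mass is $M$. By the intermediate value theorem, some half-circle $S$ satisfies $\nu(S)=M/2$. Put $z'=\sum2|I_i\cap S|\,y_i$. The arcs contained in $S$ contribute at most $\sqrt2\,\nu(S)$ to the cost of $z'$. At most two arcs are cut by the endpoints of $S$, and each contributes at most $1$. So $\cost(z')\le M/\sqrt2+2<10$. The other half-circle gives $z''\in Z$ with $z=\frac12(z'+z'')$.
\end{proof}

For each $z\in Z$, fix a representation with $\sum\sqrt{w_i}<10$, and let $x(z)$ be a point $y_i$ of largest weight. This weight exceeds $1/100$, because $1\le\sqrt{\max w_i}\,\sum\sqrt{w_i}$. Define
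\[
q_z(u)=\inf\Big\{\sum_i\sqrt{a_i}:\ u=\sum_ia_i\big(y_i-x(z)\big),\ y_i\in K,\ a_i\ge0\Big\}.
\]
We have $\|u\|\le2q_z(u)^2$ and
\begin{equation}\label{e:q}
q_z\Big(\sum_ja_ju_j\Big)\le\sum_j\sqrt{a_j}\,q_z(u_j)\quad(a_j\ge0).
\end{equation}
If $\sum\sqrt{a_i}<1/10$, then $\sum a_i<1/100$, and this amount can be taken from the weight of $x(z)$. Hence
\begin{equation}\label{e:perturb}
q_z(u)<1/10\ \Longrightarrow\ z+u\in Z'.
\end{equation}

\begin{lemma}\label{l:menu}
Let $\theta=\delta/64$. For $z\in Z$, $n\ge n_0$ and $m\ge1$, there is a finite $\theta^m$-separated set $U(z,n,m)\subset H$ with at least $2^{cnm}$ elements, all of which satisfy $q_z(u)\le2$ and $q_z(-u)\le2^{n+1}$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:entropy} to $x=x(z)$, and let $Y$ be the resulting $8\theta$-separated set. For $y\in Y$ we have $q_z(y-x)\le1$. Also $q_z(x-y)\le2^n$, because $x-y$ is the sum of the vectors $y'-x$ over the other $2^n-1$ points $y'$ of the average. Let $U(z,n,m)$ consist of the sums $\sum_{l=0}^{m-1}\theta^l(y_l-x)$ with $y_l\in Y$. If two sequences $(y_l)$ first differ at the index $l$, their sums are at distance at least $\theta^l\big(8\theta-\frac{2\theta}{1-\theta}\big)\ge\theta^m$. The bounds on $q_z$ follow from \eqref{e:q}.
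\end{proof}

A ball of radius less than $\theta^m/2$ contains at most one point of $U=U(z,n,m)$. So if $\xi$ is uniformly distributed on $U$ and $\zeta$ is independent of $\xi$, then
\begin{equation}\label{e:smallball}
\mathbb P\big(\|\xi+\zeta\|<\theta^m/2\big)\le2^{-cnm}.
\end{equation}

We shall define maps by prescribing their slopes level by level. Consider a family $(z_e)$ in $B_H$ such that $z_e=\frac12(z_{\beta^-}+z_{\beta^+})$ for every branch $\beta$ of every edge $e$. It is the family of slopes of a $1$-Lipschitz map $g:D\to H$, unique up to translation.

Suppose that an edge $o$ has received a slope $z\in Z'$, and let $r\ge1$. To \emph{relax $o$ at depth $r$} is to give the slope $z$ to all edges in $o$ of length at least $2^{1-r}|o|$, and then to give the two halves of each branch of length $2^{1-r}|o|$ the slopes $z',z''\in Z$ from Lemma \ref{l:halving}. Let $\bar g_o$ be the affine function of $h$ on $o$ which agrees with $g$ at the poles of $o$. Whatever slopes in $B_H$ are chosen afterwards,
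\begin{equation}\label{e:relax}
\|g-\bar g_o\|\le2^{1-r}|o|\quad\text{on }o.
\end{equation}
Indeed, both maps are $1$-Lipschitz, and they agree at the poles of all edges in $o$ of length $2^{1-r}|o|$.

\subsection{Pairs close to a pole}

\begin{proposition}\label{p:polar}
There exist $A\in\N$, $\eta_0>0$ and a $1$-Lipschitz map $g:D\to H$ such that $\|g(x)-g(y)\|\ge\eta_0d(x,y)$ for every horizontal pair with $d(x,y)\le2^{-A}|e(x,y)|$.
\end{proposition}

\begin{proof}
\emph{Step 1: notation.} We use finite words $s$ over $\{0,\dots,\kappa-1\}$. We write $|s|$ for the length of $s$, and $s^-$ for $s$ without its last letter. Fix $N\in\N$ with $\kappa\le2^{N/8}$. For $1\le a\le N$, let $\pi_a(s)$ be obtained from $s$ by replacing with $0$ all letters whose position is not congruent to $a$ modulo $N$. Let $W_a(s)$ be the set of words $\pi_a(\sigma)$, where $\sigma$ equals or extends $s$. Then:
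\begin{itemize}
\item $W_a(s)\subset W_a(s^-)$;
\item $W_a(s)$ contains at most $\kappa2^{i/8}$ words of length $|s|+i$;
\item if $|s|=|s'|$ and $s\ne s'$, then $W_a(s)\cap W_a(s')=\emptyset$ for some $a$.
\end{itemize}
Put $C=4N\kappa\sum_{i\ge0}2^{-i/4}$ and $\lambda=(11C)^{-2}$. Choose $m\in\N$ with $2^{cm/16}\ge2\kappa^2$, and put $\eta=\lambda\theta^m$. Then choose integers $R\ge3$ and $k_0\ge\max(8n_0,16)$ such that
\[
2^{6-R}\le\eta\qquad\text{and}\qquad\kappa^{2R}2^{R+2-k_0}<1.
\]

An edge of level $j\ge1$ has one pole of generation $j$ and one pole of some generation $n<j$. We call the latter its \emph{centre}, and $j-n$ its \emph{age}. In each branch of an edge of age $i$, the half containing the centre has age $i+1$. The other half, which we call \emph{outer}, has age $1$.

\emph{Step 2: the construction around a vertex.} Let $v$ be a vertex of generation $n$ and put $\ell=2^{-n-R}$. Let $\mathcal E$ be the set of the $\kappa^R$ edges of age $R$ with centre $v$ that lie on a given side of $v$ (above or below). Assume that each $e\in\mathcal E$ has received a slope $z_e\in Z$.

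For a word $s$, let $e_s\subset e$ be the edge with centre $v$ and length $2^{-|s|}\ell$ reached by following the branches listed in $s$. Let $v_{e,s}$ be its other pole. For $s\ne\varnothing$, let $o_{e,s}$ be the outer half joining $v_{e,s}$ to $v_{e,s^-}$.

Take independent random vectors $\xi_{e,a,\sigma}$, indexed by $e\in\mathcal E$, $1\le a\le N$ and $\sigma\in W_a(\varnothing)$ with $|\sigma|\ge k_0$. Let $\xi_{e,a,\sigma}$ be uniformly distributed on $U(z_e,\lfloor|\sigma|/8\rfloor,m)$. Put $\Phi(e,\varnothing)=0$ and
\[
\Phi(e,s)=\sum_{a=1}^N\ \sum_{\sigma\in W_a(s),\ |\sigma|\ge k_0}2^{-|\sigma|}\xi_{e,a,\sigma}\qquad(s\ne\varnothing).
\]
These series converge absolutely. Thus $\Phi(e,s)$ gathers all the vectors that will be needed closer to $v$. Define
\[
g(v_{e,s})=g(v)\pm\ell\big(2^{-|s|}z_e+\lambda\Phi(e,s)\big),
\]
with the sign $+$ above $v$ and the sign $-$ below $v$. For $|s|=k\ge1$, the resulting slopes of $e_s$ and $o_{e,s}$ are respectively
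\begin{equation}\label{e:slopes}
z_e+\lambda2^k\Phi(e,s)\qquad\text{and}\qquad z_e+\lambda2^k\big(\Phi(e,s^-)-\Phi(e,s)\big).
\end{equation}
We claim that they belong to $Z'$. Write $q=q_{z_e}$. By \eqref{e:q} and Lemma \ref{l:menu},
\[
q\big(2^k\Phi(e,s)\big)\le2N\kappa\sum_{i\ge0}2^{i/8}2^{-i/2}\le C/2.
\]
If $k\ge2$, then $2^k(\Phi(e,s^-)-\Phi(e,s))$ is a subseries of $2\cdot2^{k-1}\Phi(e,s^-)$, so the same computation bounds its $q$-value by $C$. If $k=1$, we use the bound on $q(-u)$ instead:
\[
q\big(-2\Phi(e,s)\big)\le N\kappa\sum_{i\ge0}2^{i/8}\,2^{-i/2}\,2^{(i+1)/8+1}\le C.
\]
Since $\sqrt\lambda\,C<1/10$, the claim follows from \eqref{e:perturb}.

Put $\Gamma_{e,s}(r)=(1-r)g(v_{e,s})+r\,g(v_{e,s^-})$ for $r\in[0,1]$. We now show that the random vectors can be chosen so that
\begin{equation}\label{e:good}
\|\Gamma_{e,s}(r)-\Gamma_{e',s'}(r)\|\ge\tfrac12\eta2^{-k}\ell
\end{equation}
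whenever $|s|=|s'|=k\ge k_0$, $(e,s^-)\ne(e',s'^-)$ and $r\in2^{-R}\Z\cap[0,1]$. Fix one such condition. If $e=e'$, take $a$ with $W_a(s^-)\cap W_a(s'^-)=\emptyset$; otherwise take any $a$. The vector $\xi_{e,a,\pi_a(s)}$ has coefficient $\pm\lambda2^{-k}\ell$ in $\Gamma_{e,s}(r)$, and does not occur in $\Gamma_{e',s'}(r)$. By \eqref{e:smallball}, and since $\lfloor k/8\rfloor\ge k/16$, the condition fails with probability at most $(2\kappa^2)^{-k}$. So the probability that some condition fails is at most
\[
\sum_{k\ge k_0}\kappa^{2(R+k)}\,2^{R+1}\,(2\kappa^2)^{-k}=\kappa^{2R}2^{R+2-k_0}<1.
\]
We fix an outcome for which \eqref{e:good} always holds.

\emph{Step 3: the global construction.} Give $D$ a slope in $K$, and proceed by increasing levels according to the following rules.
\begin{itemize}
\item When the edges of age $R$ centred at a vertex have received their slopes, apply Step 2 on each side of this vertex.
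\item Relax every resulting edge $o_{e,s}$ at depth $R-1$.
\item Give every other edge the slope of the edge of the preceding level containing it.
\end{itemize}
The first rule prescribes the slopes of exactly the halves of branches of edges of age at least $R$. An edge $o_{e,s}$ has age $1$, so any edge of age $R$ inside it lies at least $R-1$ levels below it. Hence the rules do not conflict. Moreover, every edge of age $R$ receives either the initial slope or a slope produced by Lemma \ref{l:halving}. This slope is in $Z$, as Step 2 requires. All slopes lie in $B_H$ and satisfy the midpoint relations, so they define a $1$-Lipschitz map $g$.

\emph{Step 4: the lower estimate.} Let $A=R+k_0$, and let $x,y$ be a horizontal pair with $d(x,y)\le2^{-A}|E|$, where $E=e(x,y)$. Let $v$ be the pole of $E$ nearest to $x$ and $y$, and put $\rho=d(x,v)=\frac12d(x,y)$. The generation $n$ of $v$ is at most the level of $E$. So $\rho\le2^{-k_0}\ell$, where $\ell=2^{-n-R}$.

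Define $k>k_0$ by $2^{-k}\ell<\rho\le2^{1-k}\ell$. In the notation of Step 2, we have $x\in o_{e,s}$ and $y\in o_{e',s'}$ for some $e,e'\in\mathcal E$ and $|s|=|s'|=k$. The edges $e_{s^-}$ and $e'_{s'^-}$ have length less than $2\rho\le|E|$. They therefore lie in the two distinct branches of $E$ containing $x$ and $y$, and $(e,s^-)\ne(e',s'^-)$.

Round the common relative position of $x$ and $y$ in $o_{e,s}$ and $o_{e',s'}$ to a point $r\in2^{-R}\Z\cap[0,1]$. By \eqref{e:relax},
\[
\|g(x)-\Gamma_{e,s}(r)\|\le(2^{2-R}+2^{-R})2^{-k}\ell\le2^{3-R}2^{-k}\ell,
\]
and likewise for $y$. Now \eqref{e:good} gives
\[
\|g(x)-g(y)\|\ge\big(\tfrac12\eta-2^{4-R}\big)2^{-k}\ell\ge\tfrac14\eta2^{-k}\ell\ge\tfrac1{16}\eta\,d(x,y).\qedhere
\]
\end{proof}

\subsection{The remaining pairs}
We keep the integer $A$ from Proposition \ref{p:polar}, and call the horizontal pairs treated there \emph{polar}. Given $p\in\N$, the \emph{class} of a non-polar horizontal pair $x,y$ is the parity of $\lfloor j/p\rfloor$, where $j$ is the level of $e(x,y)$. Each class can be separated by perturbing an arbitrary Lipschitz map.

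\begin{proposition}\label{p:generic}
For all sufficiently large $p$, the following holds. Let $a\in\{0,1\}$ and let $F:D\to H$ be $2^{4p}$-Lipschitz. Then there is a $1$-Lipschitz map $g:D\to H$ such that
\[
\|(F+g)(x)-(F+g)(y)\|\ge2^{-2p}d(x,y)
\]
for every pair $x,y$ of class $a$.
\end{proposition}

\begin{proof}
Put $L=2\log_2(1/\theta)$. Fix $n\ge n_0$ with $cn/L>15\log_2(2\kappa)$, and $\lambda>0$ with $\sqrt\lambda\,(2+2^{n+1})<1/10$. Neither depends on $p$. Let $m=\lfloor p/L\rfloor$ and $J=p+A+2$. Since $\theta^m\ge2^{-p/2}$, for large $p$ we have
\begin{equation}\label{e:p}
J<2p,\qquad2^{cnm}>4(2\kappa)^{14p},\qquad\tfrac14\lambda2^{-J}\theta^m\ge2^{4-2p}.
\end{equation}

Give all edges of level at most $ap$ the same slope in $K$. Suppose that an edge $e$, whose level is congruent to $ap$ modulo $2p$, has received a slope $z\in Z$. We define the slopes of the next $2p$ levels inside $e$.

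Put $\ell=|e|$, and call \emph{small} the edges in $e$ of length $2^{-J}\ell$. Let $V$ be the set of their poles. Put $\xi_w=0$ if $w$ is a pole of $e$. For the other $w\in V$, let the $\xi_w$ be independent and uniformly distributed on $U(z,n,m)$. Define
\[
g(w)=g(b_e)+\big(h(w)-h(b_e)\big)z+\lambda2^{-J}\ell\,\xi_w,\qquad w\in V.
\]
A small edge then has a slope of the form $z+\lambda(\xi_w-\xi_{w'})$, which lies in $Z'$ by \eqref{e:q} and \eqref{e:perturb}. The slopes of the longer edges in $e$ are averages of these. Let $\bar g$ be the $1$-Lipschitz extension of $g|_V$ to $e$ which is affine in $h$ on each small edge.

Let $V'$ be the set of poles of the edges in $e$ of length $2^{-7p}\ell$, so that $|V'|\le2(2\kappa)^{7p}$. Consider $x',y'\in V'$ such that $x'$ is at distance more than $2^{1-J}\ell$ from $y'$ and from both poles of $e$. Choose small edges containing $x'$ and $y'$; they have no common pole. For one of the poles $w$ of the first, $\xi_w$ is random and has coefficient at least $\frac12\lambda2^{-J}\ell$ in $\bar g(x')$, while it does not occur in $\bar g(y')$. By \eqref{e:smallball} and \eqref{e:p}, the inequality
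\begin{equation}\label{e:net}
\|(F+\bar g)(x')-(F+\bar g)(y')\|\ge2^{4-2p}\ell
\end{equation}
fails with probability at most $2^{-cnm}<|V'|^{-2}$. We fix an outcome for which it holds for all such $x',y'$.

Now relax every small edge at depth $2p-J$. The edges in $e$ of length $2^{-2p}\ell$ receive slopes in $Z$, so the construction can be repeated in each of them. In the end we obtain a $1$-Lipschitz map $g$. By \eqref{e:relax}, $\|g-\bar g\|\le2^{1-2p}\ell$ on each edge $e$ as above.

Let $x,y$ be a pair of class $a$. Then $e(x,y)$ lies in one of these edges $e$, with $|e(x,y)|\ge2^{1-p}\ell$. As the pair is not polar, $d(x,y)>8\cdot2^{-J}\ell$. Moreover, $x$ is at distance at least $\frac12d(x,y)$ from the poles of $e$. So \eqref{e:net} applies to points $x',y'\in V'$ within $2^{-7p}\ell$ of $x,y$. Since $F+\bar g$ is $2^{4p+1}$-Lipschitz,
\[
\|(F+g)(x)-(F+g)(y)\|\ge\big(2^{4-2p}-2^{2-3p}-2^{2-2p}\big)\ell\ge2^{-2p}\ell\ge2^{-2p}d(x,y).\qedhere
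\]
\end{proof}

We can now combine the two propositions.

\begin{proof}[Proof of Theorem \ref{t:B}]
Say that a map $F$ \emph{$\eps$-separates} a pair $x,y$ if $\|F(x)-F(y)\|\ge\eps d(x,y)$. Let $g_0$ and $\eta_0$ be given by Proposition \ref{p:polar}. Fix $p\ge2$ as in Proposition \ref{p:generic}, with $2^p\eta_0\ge2$.

Apply Proposition \ref{p:generic} to $2^pg_0$, with $a=0$. We get a $2^{p+1}$-Lipschitz map $F_1=2^pg_0+g_1$ which $2^{-2p}$-separates the pairs of class $0$. It still $1$-separates the polar pairs. The map $2^{2p+1}F_1$ is $2^{4p}$-Lipschitz and $2$-separates both kinds of pairs. A second application, with $a=1$, gives a Lipschitz map $F_2=2^{2p+1}F_1+g_2$ into $H$ which $2^{-2p}$-separates all horizontal pairs.

Let $f=hx_0+F_2$, and let $M$ be its Lipschitz constant. Given $x,y\in D$, put $\Delta=\|f(x)-f(y)\|$, so that $|h(x)-h(y)|\le\Delta$. Choose $y'$ with $h(y')=h(x)$ on a geodesic from $b$ to $t$ through $y$. Then $d(y,y')\le\Delta$, and
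\[
2^{-2p}d(x,y')\le\|f(x)-f(y')\|\le(1+M)\Delta.
\]
Hence $d(x,y)\le\big(1+2^{2p}(1+M)\big)\Delta$, and $f$ is a bi-Lipschitz embedding.
\end{proof}

\section{Dyadic diamond graphs of ordinal height}\label{s:ordinal}

An edge of limit rank in $D_\alpha^2$ has infinitely many branches. The active pairs do not compare the different copies glued at such an edge, but a bi-Lipschitz embedding must separate them. We show that this can be done for free exactly when $\alpha<\omega^2$.

\subsection{Heights below $\omega^2$}
We use the theorem of Johnson and Schechtman \cite{JS} with the constant from \cite{OR}: each $D_k^2$, $k\in\N$, embeds into every non super-reflexive space with distortion at most $9$.

\begin{proposition}\label{p:small}
If $X$ is not super-reflexive, then $D^2_{\omega n}$ bi-Lipschitz embeds into $X$ for every $n\in\N$.
\end{proposition}

\begin{proof}
An edge of rank $\omega m$, $m\ge1$, is obtained by gluing countably many \emph{cells} along their poles. Each cell is a scaled copy of $D^2_{\omega m'+k}$ with $m'<m$ and $k\ge1$. It consists of a \emph{skeleton}, which is a copy of $D_k^2$, whose edges have been replaced by \emph{terminal} edges of rank $\omega m'$. Decompose $D^2_{\omega n}$ into cells, then the terminal edges of nonzero rank, and so on. Let $(C_i)_{i\ge1}$ list all the cells obtained, and let $V_i$ be the skeleton of $C_i$. Each edge is contained in at most $n$ cells.

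Finite-codimensional subspaces of $X$ are not super-reflexive. So Mazur's procedure for constructing basic sequences yields finite-dimensional subspaces
\[
\R x_0,\ E_1,\ \R w_1,\ E_2,\ \R w_2,\ \dots\qquad(\|w_i\|=1),
\]
whose sum is direct with coordinate projections of norm at most $4$, and maps $\chi_i:V_i\to E_i$ with $d(x,y)\le\|\chi_i(x)-\chi_i(y)\|\le9d(x,y)$. Extend $\chi_i$ to a $9$-Lipschitz map on $C_i$, affine in $h$ on each terminal edge. Let $\psi_i$ be $\chi_i$ minus the affine function of $h$ which agrees with it at the poles of $C_i$. Let $\tau_i$ be the distance to these poles. Extend $\psi_i$ and $\tau_i$ by zero outside $C_i$, and put
\[
f=hx_0+\sum_i(\psi_i+\tau_iw_i).
\]
By (D1), $f$ is $(1+19n)$-Lipschitz.

Let $x\ne y$ and $r=d(x,y)/30$. We show that some coordinate of $f(x)-f(y)$ has norm at least $r$. Assume that $|h(x)-h(y)|<r$ and that $|\tau_j(x)-\tau_j(y)|<r$ for all $j$. Let $\beta,\beta'$ be as in (D2). If they belonged to different cells of an edge of limit rank, \eqref{e:transversal} would contradict the assumption on the $\tau_j$. So their midpoints lie in the same skeleton $V_i$.

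If $x\notin V_i$, then $x$ is interior to a cell $C_j$ of a terminal edge of $C_i$ contained in $\beta$. Then $\tau_j(y)=0$, so $\tau_j(x)<r$. Thus $x$, and likewise $y$, is within $r$ of $V_i$. It follows that
\[
\|\psi_i(x)-\psi_i(y)\|\ge\|\chi_i(x)-\chi_i(y)\|-9r\ge\big(d(x,y)-2r-18r\big)-9r=r.\qedhere
\]
\end{proof}

\subsection{Obstructions at larger heights}
By \cite[Proposition 6.16]{BLP}, a norm is asymptotically midpoint uniformly convex (AMUC) if and only if, for every $\delta\in(0,1]$, there is $\eps>0$ with $\cS_1\subset(1-\eps)B_X$. Every AUC norm is AMUC \cite{DKRRZ}. The next proof adapts the self-improvement argument of \cite[Theorem 4.1]{7}.

\begin{proposition}\label{p:amuc}
If $X$ has an equivalent AMUC norm and $\omega^2\le\alpha<\omega_1$, then $D_\alpha^2$ does not bi-Lipschitz embed into $X$.
\end{proposition}

\begin{proof}
Assume that the norm is AMUC and that $f:D_\alpha^2\to X$ satisfies \eqref{e:bilip}. Take $\eps$ as above. For $n\in\omega$, put
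\[
M_n=\sup\{\|f_e\|:\ \rk(e)\ge\omega n\}\in[\delta/2,1].
\]
An edge $e$ of limit rank at least $\omega(n+1)$ has infinitely many branches whose halves have rank at least $\omega n$. By \eqref{e:spider}, $f_e/M_n\in\cS_1$, so $\|f_e\|\le(1-\eps)M_n$. The slope of any edge of rank at least $\omega(n+1)$ is an average of finitely many slopes of this kind. Therefore $M_{n+1}\le(1-\eps)M_n$ for all $n$, which contradicts $M_n\ge\delta/2$.
\end{proof}

\begin{proposition}\label{p:log}
Let $\gamma\in(0,\omega_1)$. If $D^2_{\omega^\gamma}$ bi-Lipschitz embeds into $X$, then $ST(X)>\gamma$.
\end{proposition}

\begin{proof}
Let $f$ satisfy \eqref{e:bilip}. We prove by induction on $\mu\ge1$ that $f_e\in\cS_\mu$ whenever $\rk(e)$ is a limit ordinal at least $\omega^\mu$. For $\mu=1$ this is \eqref{e:spider}, and the limit step is clear. If $\rk(e)$ is a limit ordinal at least $\omega^{\mu+1}$, then for every $n\ge1$ the edge $e$ has a branch with halves of rank $\omega^\mu n$. The induction hypothesis and \eqref{e:spider} give $f_e\in\cS_{\mu+1}$.
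\end{proof}

\begin{proof}[Proof of Theorem \ref{t:C}]
(1) A bi-Lipschitz embedding gives $DT(X)>\alpha$ by \eqref{e:BLP}, which holds without separability \cite[Theorem 5.3]{BLP}. Conversely, assume that $DT(X)>\alpha$. If $\alpha$ is finite, so is $D_\alpha^2$, and it embeds into a line. Otherwise $\cT_k\ne\emptyset$ for some $\delta$ and all $k\in\omega$, so $X$ is not super-reflexive \cite{James}. Since $D_\alpha^2\subset D^2_{\omega n}$ for large $n$, Proposition \ref{p:small} applies.

(2) The James tree space $JT$ is separable and its dual is not. By Stegall's theorem \cite{Stegall}, $JT^*$ therefore has the Infinite Tree Property. Girardi \cite{Girardi} proved that $JT^*$ is AUC. Let $X$ be the closed linear span of a bounded infinite $\delta$-tree in $JT^*$. Then $X$ is separable and AUC, and $DT(X)>\alpha$ for all $\alpha<\omega_1$. We conclude with Proposition \ref{p:amuc}.

(3) One implication is Proposition \ref{p:countable} with $\kappa=2$. For the other, Proposition \ref{p:log} gives $ST(X)>\gamma$ for all $\gamma<\omega_1$. For separable $X$, this is equivalent to the Infinite Sprawling Tree Property \cite[Theorem 3.23]{BLP}.
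\end{proof}

\subsection{Concluding remarks}
By Theorem \ref{t:B}, the space in Theorem \ref{t:C}(2) contains a bi-Lipschitz copy of $D_\infty^2$. Hence $D^2_{\omega^2}$ does not bi-Lipschitz embed into $D_\infty^2$. In contrast, every $D_\alpha^\omega$ embeds isometrically into $D_\infty^\omega$ \cite[Theorem 7.6]{BLP}.

Theorem \ref{t:C} shows that $D_\alpha^2$ is not a bi-Lipschitz test space for the condition $DT(X)>\alpha$ when $\alpha\ge\omega^2$. We have not found a substitute.

\begin{question}
Let $\alpha\in[\omega^2,\omega_1)$. Is there a metric space which bi-Lipschitz embeds into a Banach space $X$ exactly when $DT(X)>\alpha$?
\end{question}

We also have no linear description of the spaces containing one given $D_\alpha^2$ with $\alpha\ge\omega^2$. The first case is related to Question 6.21 in \cite{BLP}, which asks whether a space failing the Finite Sprawling Tree Property has an equivalent AMUC norm. By Theorem \ref{t:A}(3) and Proposition \ref{p:amuc}, a negative answer to the next question would settle that one negatively.

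\begin{question}
If $D^2_{\omega^2}$ bi-Lipschitz embeds into $X$, must $(D_n^\omega)_{n\in\omega}$ equi-bi-Lipschitz embed into $X$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Assouad} P. Assouad, \emph{Plongements lipschitziens dans $\R^n$}, Bull. Soc. Math. France \textbf{111} (1983), 429--448.

\bibitem{BLP} E. Basset, G. Lancien and A. Proch\'azka, \emph{On metric characterizations of tree and fragmentability indices of Banach spaces}, arXiv:2605.28311 (2026).

\bibitem{Baudier} F. Baudier, \emph{The Kadets--Werner modification of Bourgain--Rosenthal space is asymptotically midpoint uniformly convex}, arXiv:2609.21283 (2026).

\bibitem{7} F. Baudier, R. Causey, S. Dilworth, D. Kutzarova, N. L. Randrianarivony, Th. Schlumprecht and S. Zhang, \emph{On the geometry of the countably branching diamond graphs}, J. Funct. Anal. \textbf{273} (2017), 3150--3199.

\bibitem{BKL} F. Baudier, N. J. Kalton and G. Lancien, \emph{A new metric invariant for Banach spaces}, Studia Math. \textbf{199} (2010), 73--94.

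\bibitem{CT} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed., Wiley, 2006.

\bibitem{DKRRZ} S. Dilworth, D. Kutzarova, N. L. Randrianarivony, J. Revalski and N. Zhivkov, \emph{Lenses and asymptotic midpoint uniform convexity}, J. Math. Anal. Appl. \textbf{436} (2016), 810--821.

\bibitem{Girardi} M. Girardi, \emph{The dual of the James tree space is asymptotically uniformly convex}, Studia Math. \textbf{147} (2001), 119--130.

\bibitem{James} R. C. James, \emph{Some self-dual properties of normed linear spaces}, Ann. of Math. Studies \textbf{69} (1972), 159--175.

\bibitem{JS} W. B. Johnson and G. Schechtman, \emph{Diamond graphs and super-reflexivity}, J. Topol. Anal. \textbf{1} (2009), 177--189.

\bibitem{NN} A. Naor and O. Neiman, \emph{Assouad's theorem with dimension independent of the snowflaking}, Rev. Mat. Iberoam. \textbf{28} (2012), 1123--1142.

\bibitem{OpenAI} OpenAI, \emph{Asymptotic midpoint uniform convexity and unbounded diamond distortion in a reflexive tree space}, preprint (2026), github.com/openai/math.

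\bibitem{O11} M. I. Ostrovskii, \emph{On metric characterizations of some classes of Banach spaces}, C. R. Acad. Bulgare Sci. \textbf{64} (2011), 775--784.

\bibitem{O14} M. I. Ostrovskii, \emph{On metric characterizations of the Radon--Nikod\'ym and related properties of Banach spaces}, J. Topol. Anal. \textbf{6} (2014), 441--464.

\bibitem{OR} M. I. Ostrovskii and B. Randrianantoanina, \emph{A new approach to low-distortion embeddings of finite metric spaces into non-superreflexive Banach spaces}, J. Funct. Anal. \textbf{273} (2017), 598--651.

\bibitem{Perreau} Y. Perreau, \emph{On the embeddability of countably branching bundle graphs into dual spaces}, arXiv:2104.10494 (2021).

\bibitem{Stegall} C. Stegall, \emph{The Radon--Nikod\'ym property in conjugate Banach spaces}, Trans. Amer. Math. Soc. \textbf{206} (1975), 213--223.

\bibitem{Swift} A. Swift, \emph{A coding of bundle graphs and their embeddings into Banach spaces}, Mathematika \textbf{64} (2018), 847--874.

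\end{thebibliography}

\end{document}
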